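\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\vcsp}{\textnormal{\textsc{VCSP}($\Gamma$)}}
\newcommand{\pow}{\mathsf{pow}(\Gamma)}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Tight Treewidth Bound\\ for Conservative Finite-Valued CSPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finite valued constraint language made up of finite-valued cost functions and all crisp unary constraints. Let $c_\Gamma$ be the maximum size of a set of values on which $\Gamma$ expresses disequality. Greilhuber, Marx, Osipov, Piecyk, Rz\k{a}\.zewski, and \v{Z}ivn\'y [arXiv 2026] proved the following about instances of \vcsp{} that come with a tree decomposition of width $\tw$.
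\begin{enumerate}
\item[(1)] They can be solved in time $(c_\Gamma)^{\tw}$ times a polynomial.
\item[(2)] If $c_\Gamma\ge2$, no smaller base is possible under the Primal Treewidth SETH.
\end{enumerate}
We give a simpler proof of this theorem. Its difficult part is to express disequality on the lists that survive preprocessing. The original proof encodes values by Boolean vectors and expresses cost functions of every arity. We replace this by a single induction on binary functions. It rests on the fact that a matrix with at least three rows is the sum of two matrices, each of which has two equal rows. The rest of the argument takes place in one graph read directly off the instance. The proof of (1) uses no earlier theorem on valued constraints: it needs only that linear programming and submodular function minimization take polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

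In the \textsc{Valued Constraint Satisfaction Problem} \vcsp{}, we assign values from a finite domain $D$ to variables so as to minimize a weighted sum of cost functions. These functions have the form $f\colon D^r\to\Q_{\ge0}\cup\{\infty\}$ and are drawn from a fixed finite set $\Gamma$, the \emph{language}. For finite-valued languages, the border between polynomial time and \textsf{NP}-hardness was found by Kolmogorov and \v{Z}ivn\'y~\cite{KZ13} in the presence of all unary costs, and by Thapper and \v{Z}ivn\'y~\cite{TZ16} in general.

\paragraph{Treewidth.}
The hard cases can be told apart by their dependence on treewidth. Dynamic programming over a tree decomposition of width $\tw$ takes time $|D|^{\tw}$ times a polynomial, and one may ask for the best base in place of $|D|$. Lokshtanov, Marx, and Saurabh~\cite{LMS18} gave conditional answers for problems such as \textsc{$q$-Coloring} and \textsc{Max Cut}. Such bounds can be based on the Primal Treewidth and Primal Pathwidth Strong Exponential Time Hypotheses, tw-SETH and pw-SETH~\cite{IY15,Lam25a,Lam25b}. Both are consequences of CNF-SETH.

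\paragraph{Main result.}
The \emph{hard list} on $S\subseteq D$ is the unary function equal to $0$ on $S$ and to $\infty$ elsewhere. A \emph{finite-valued hard-list language} consists of all hard lists and finitely many functions that never take the value $\infty$. Let $\pow$ denote the expressive power of $\Gamma$ (see Section~\ref{sec:prelim}). Let $c_\Gamma$ be the maximum size of a set $S\subseteq D$ for which some $g\in\pow$ satisfies $g(x,x)=1$ and $g(x,y)=0$ for all $x\in S$ and $y\in S\setminus\{x\}$. We reprove the main theorem of Greilhuber et al.

\begin{theorem}[{\cite[Theorem~1.1]{GMO26}}]
\label{thm:main}
Fix a finite-valued hard-list language $\Gamma$ over a finite domain $D$. Consider inputs that consist of an instance $I$ of \vcsp{} and a tree decomposition $\TT$, of width $\tw$, of the primal graph of $I$.
\begin{enumerate}
\item[(1)] Such inputs can be solved in time $(c_\Gamma)^{\tw}\cdot(|I|+|\TT|)^{\Oh(1)}$.
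\item[(2)] If $c_\Gamma\ge2$ and tw-SETH holds, they cannot be solved in time $(c_\Gamma-\eps)^{\tw}\cdot(|I|+|\TT|)^{\Oh(1)}$ for any $\eps>0$. Under pw-SETH, this remains true when $\TT$ is required to be a path decomposition.
\end{enumerate}
\end{theorem}

The case of a single symmetric binary $\{0,1\}$-valued function goes back to Esmer, Focke, Marx, and Rz\k{a}\.zewski~\cite{EFMR24}. Statement (2) is a direct reduction from known lower bounds, so the work lies in (1).

\paragraph{Comparison with the original proof.}
Our algorithm has the same outline as that of~\cite{GMO26}. It shrinks the lists, splits the instance, and solves each piece either by submodular minimization or by dynamic programming. The analysis is simpler in three ways.
\begin{itemize}
\item \textbf{No Boolean encoding.}
To bound the lists of a hard piece, \cite{GMO26} first expresses all functions of all arities on a two-element set, using a theorem of~\cite{CJZ08}. It then builds gadgets that translate larger sets into Boolean vectors, and applies them inductively to a blown-up copy of the instance. We need none of these constructions. Our induction produces only unary and binary functions, and passes from $k-1$ to $k$ values by adding two matrices (Lemma~\ref{lem:all}). This is the main new step.
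\item \textbf{No structure theory for the language.}
The original proof develops domination, interaction, and the blocks of a move graph, all defined through $\pow$. It reduces lists in three stages, although it notes that the last subsumes the other two. We use one deletion rule and one graph, both defined by the cost tables in the input. In particular, our algorithm needs no information about $\pow$.
\item \textbf{Ordinary submodularity.}
The easy pieces are treated in~\cite{GMO26} through tournament pair multimorphisms, using results from~\cite{CCJ08,FZ17}. We read off linear orders under which the objective itself is submodular.
\end{itemize}

Several ideas are taken from~\cite{GMO26}: the use of a linear programming test to bound the lists, the triangle argument in Lemma~\ref{lem:components}, and, most importantly, the device of omitting one value so that induction yields the unary functions (Steps 1 and 2 of Lemma~\ref{lem:all}). The lower bound is also essentially theirs. The deletion test itself is the generalized Goldstein criterion of dead-end elimination~\cite{Gol94,LDD95}. Graphs on ordered pairs of values appear in~\cite{Tak10,KZ13}, and Schlesinger~\cite{Sch07} recovers submodular orders from the tables of a binary instance. That tournament pairs can be replaced by linear orders for finite-valued languages is also known~\cite{CCJ08,KTZ15}. We do not revisit the separate formula that~\cite{GMO26} gives for $c_\Gamma$ when all soft lists are present.

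\paragraph{Article structure.}
Section~\ref{sec:overview} outlines the argument, and Section~\ref{sec:prelim} fixes notation and states the results we quote. Section~\ref{sec:links} introduces the link graph. Section~\ref{sec:main} proves Theorem~\ref{thm:main}.

\section{Technical Overview}
\label{sec:overview}

\paragraph{Preprocessing.}
Fixing all variables but $v$ in a constraint leaves a unary function of $v$. Take a convex combination of such functions for each constraint, and add the results. We keep a value at $v$ only if it is the unique minimizer of some function obtained in this way. We also split the instance whenever two parts of it do not influence each other.

\paragraph{The link graph.}
We link the change $a\to b$ at one variable to the change $c\to d$ at another if, in some constraint, making one of them lowers the price of the other. After preprocessing, this graph has at most two components. If there are two, either one orders every list and makes the objective submodular. If there is only one, then all binary functions on two-element subsets of the lists are expressible.

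\paragraph{Merging two values.}
It remains to go from two-element subsets to a subset $S$ of any size $k$. Every $z\in S$ survived preprocessing, and its witness gives a function $M(\cdot,z)$ that is zero at $z$ and positive elsewhere. Think of $M(x,z)$ as a distance. By induction, we can express $M$ provided that $z$ avoids one value $a\in S$. Minimizing over $z$ then sends $a$ to a nearest other value $b$ and fixes the rest of $S$. This lets us express every matrix whose rows $a$ and $b$ are equal. We have no control over $b$, but we do not need any: two different merged pairs always suffice.

\begin{example}
Let $S=\{0,1,2\}$ and $M(x,z)=(x-z)^2$. Omitting $0$ merges $0$ with $1$, and omitting $2$ merges $2$ with $1$. The disequality function is a sum of one matrix of each kind:
\[
\begin{pmatrix}1&0&0\\0&1&0\\0&0&1\end{pmatrix}
=\begin{pmatrix}0&0&0\\0&0&0\\0&-1&1\end{pmatrix}
+\begin{pmatrix}1&0&0\\0&1&0\\0&1&0\end{pmatrix}.
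\]
The negative entry is harmless, because we express functions only up to additive constants.
\end{example}

\section{Preliminaries}
\label{sec:prelim}

Throughout, $\Gamma$ is a fixed finite-valued hard-list language over $D$, and $r$ is its maximum arity. We write $[P]$ for $1$ if the statement $P$ holds and for $0$ otherwise. All coefficients and probabilities are rational.

\paragraph{VCSPs.}
A constraint applies a function of $\Gamma$, with a positive rational weight, to a tuple of variables. An instance $I$ asks whether the minimum total cost of its constraints is at most a given target. Its \emph{primal graph} joins two variables if they share a constraint. The lengths of the encodings of $I$ and of a decomposition $\TT$ are $|I|$ and $|\TT|$.

A \emph{gadget} is a sum of constraints on input variables and auxiliary variables. It defines a function of the inputs by minimization over the auxiliary variables. The set $\pow$ consists of the nonnegative functions that arise in this way, up to an additive rational constant.

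A \emph{box} is a finite product of nonempty subsets of $D$. We call a function $g$ from a box to $\Q$ \emph{expressible} if some member of $\pow$ agrees with $g$ on that box, up to an additive rational constant.

\begin{observation}
\label{obs:closure}
Constant functions are expressible. Expressibility is preserved by nonnegative linear combinations, by permuting, identifying, or adding unused arguments, by restriction to a smaller box, by minimizing over an argument, and by fixing an argument. Moreover, $c_\Gamma$ is the maximum size of a set $S$ such that $[x=y]$ is expressible on $S\times S$.
\end{observation}
\begin{proof}
The hard list on $D$ gives the constants. For linear combinations, scale the gadgets and give them disjoint auxiliary variables. To minimize over an argument that ranges over $S$, put the hard list on $S$ on it and make it auxiliary. Fixing an argument is the case $|S|=1$. The other operations are immediate. Finally, if a gadget gives $[x=y]+\kappa$ on $S\times S$, put the hard list on $S$ on both inputs. Subtracting $\kappa$ then leaves a nonnegative function, which is as required in the definition of $c_\Gamma$. Conversely, any function as in that definition expresses $[x=y]$ on $S\times S$.
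\end{proof}

We use these closure properties without further mention.

\paragraph{Lists.}
A \emph{list instance} has a finite nonempty set $V$ of variables, a nonempty list $L_v\subseteq D$ for each $v\in V$, and a finite family of \emph{terms}. A term is an expressible function $f$ on the box $\Omega=\prod_{v\in V}L_v$. It depends only on a specified set of at most $r$ variables, its scope, and is given by a table. The task is to find a minimizer on $\Omega$ of the sum $F$ of all terms. The scopes define the primal graph. A \emph{sublist} is a nonempty subset of some $L_v$.

An instance of \vcsp{} becomes a list instance as follows. Let $L_v$ consist of the values allowed by all hard lists on $v$, and turn every other weighted constraint into a term. If some $L_v$ is empty, or if there are no variables, the instance is trivial.

\paragraph{Submodularity.}
Suppose that each $L_v$ is linearly ordered, and let $\wedge$ and $\vee$ be the coordinatewise minimum and maximum. A function $F\colon\Omega\to\Q$ is \emph{submodular} if $F(s\wedge t)+F(s\vee t)\le F(s)+F(t)$ for all $s,t\in\Omega$.

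\begin{theorem}[see Schrijver~\cite{Sch00}]
\label{thm:sfm}
Given an evaluation oracle for a submodular function $F\colon\Omega\to\Q$, a minimizer can be found in time polynomial in $\sum_v|L_v|$ and the bit length of the values of $F$.
\end{theorem}

This is submodular minimization over the ring family of the sets $\{(v,a):a\le x_v\}$, for $x\in\Omega$.

\paragraph{Treewidth and pathwidth.}
We refer to~\cite[Chapter~7]{CFK15} for the definitions, and recall the usual dynamic program.

\begin{lemma}
\label{lem:dp}
A list instance whose lists have size at most $c$, given with a tree decomposition of width $\tw$, can be solved in time $c^{\tw+1}$ times a polynomial in the input size.
\end{lemma}
\begin{proof}
Root the tree and assign each term to one bag that contains its scope. For every bag and each of its at most $c^{\tw+1}$ assignments, compute the least total cost of the terms assigned to its subtree. This is the cost of the bag's own terms plus, for each child, the least entry of the child that agrees on the shared variables. One pass over the child's table finds all these minima. Tracing back gives a minimizer.
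\end{proof}

\begin{hypothesis}[tw-SETH and pw-SETH~\cite{IY15,Lam25a}]
The hypothesis tw-SETH states that for no $\eps>0$ can the satisfiability of a $3$-CNF formula $\varphi$, given with a tree decomposition $\TT$ of width $k$ of its primal graph, be decided in time $(2-\eps)^k\cdot(|\varphi|+|\TT|)^{\Oh(1)}$. The hypothesis pw-SETH states the same for path decompositions.
\end{hypothesis}

\begin{theorem}[\cite{IY15,Lam25a,Lam25b}]
\label{thm:known}
Let $\Pi_2$ be \textsc{Max-2-Sat}, and let $\Pi_q$ be \textsc{$q$-Coloring} for $q\ge3$. Under tw-SETH, for no $q\ge2$ and $\eps>0$ can $\Pi_q$ be solved in time $(q-\eps)^k$ times a polynomial, given a tree decomposition of width $k$ of the (primal) graph. Under pw-SETH, the same holds for path decompositions.
\end{theorem}

For treewidth, see~\cite[Theorem~1]{IY15} and~\cite[Section~5]{Lam25b}. For pathwidth, see~\cite[Theorem~3.1 and Lemma~5.1]{Lam25a}.

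\section{Slices and Links}
\label{sec:links}

Consider a list instance. A \emph{$v$-slice} of a term is a function on $L_v$ obtained by fixing all other variables to values in their lists. For $v\ne w$, a \emph{$(v,w)$-slice} is a function on $L_v\times L_w$ obtained in the same way. Slices are expressible, and a term has at most $|D|^r$ of them for given $v$ or $(v,w)$. For a binary function $h$, put
\[
\Delta_h(a,b;c,d)=h(a,c)+h(b,d)-h(a,d)-h(b,c).
\]
This quantity vanishes if $a=b$ or $c=d$, and changes sign if one of the two pairs is reversed.

\begin{definition}[Link graph]
An \emph{arc at $v$} is a triple $p=(v,a,b)$ with distinct $a,b\in L_v$. Its \emph{reverse} is $\bar p=(v,b,a)$. Arcs $(v,a,b)$ and $(w,c,d)$ with $v\ne w$ are \emph{linked} if $\Delta_h(a,b;c,d)<0$ for some $(v,w)$-slice $h$ of some term. The \emph{link graph} has the arcs as vertices and the links as edges.
\end{definition}

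This graph is undirected, it can be built in polynomial time, and $p\mapsto\bar p$ is an automorphism. If a $(v,w)$-slice has $\Delta_h(a,b;c,d)>0$, then $(v,a,b)$ is linked to $(w,d,c)$. So every nonzero value of $\Delta_h$ gives a link.

Higher arities are handled by a standard telescoping identity (cf.~\cite{Top78}). We write $x_A$ for the restriction of $x\in\Omega$ to $A\subseteq V$.

\begin{lemma}
\label{lem:telescope}
Let $f$ be a term, let $V$ be the disjoint union of $A$ and $B$, and let $x,y\in\Omega$. There are $(v,w)$-slices $h_{vw}$ of $f$ such that
\begin{equation}
\label{eq:telescope}
f(x)+f(y)-f(x_A,y_B)-f(y_A,x_B)=\sum_{v\in A}\sum_{w\in B}\Delta_{h_{vw}}(x_v,y_v;x_w,y_w).
\end{equation}
\end{lemma}
\begin{proof}
Let $A=\{v_1,\dots,v_m\}$ and $B=\{w_1,\dots,w_n\}$. Let $t_{i,j}$ be the value of $f$ at the assignment that follows $y$ on $v_1,\dots,v_i,w_1,\dots,w_j$ and follows $x$ elsewhere. The left-hand side equals
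\[
t_{0,0}+t_{m,n}-t_{0,n}-t_{m,0}=\sum_{i=1}^m\sum_{j=1}^n\bigl(t_{i-1,j-1}+t_{i,j}-t_{i-1,j}-t_{i,j-1}\bigr).
\]
The four assignments in the summand for $(i,j)$ agree outside $v_i$ and $w_j$, so this summand has the stated form.
\end{proof}

\section{VCSP over Finite-Valued Hard-List Languages}
\label{sec:main}

\subsection{The Algorithm}

\subsubsection*{Preprocessing.}

For a variable $v$ of a list instance, define a set of functions on $L_v$ by the Minkowski sum
\[
P_v=\sum_{\text{terms }f}\operatorname{conv}\{\text{$v$-slices of $f$}\}.
\]
Every member of $P_v$ is expressible. We use two rules.
\begin{description}
\item[Deletion.] If $a\in L_v$ is not the unique minimizer of any function in $P_v$, remove $a$ from $L_v$.
\item[Splitting.] Suppose that $V$ is partitioned into nonempty sets $A,B$ so that no arc at a variable of $A$ is linked to an arc at a variable of $B$. Pick any $y\in\Omega$. Replace the instance by one on $A$ with the terms $f(\cdot,y_B)$ and one on $B$ with the terms $f(y_A,\cdot)$.
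\end{description}
Deletion never applies to a list of size one, so both rules produce list instances. A list instance is \emph{irreducible} if it has at least two variables and neither rule applies.

\begin{lemma}
\label{lem:preprocess}
Applying the rules exhaustively takes polynomial time. It yields list instances on the parts of a partition of $V$, each of which is irreducible or has one variable. Their primal graphs are subgraphs of the original one, and any minimizers for them combine into a minimizer for the original instance.
\end{lemma}
\begin{proof}
Suppose that $a$ is deleted from $L_v$, and let $x$ be a minimizer of $F$ with $x_v=a$. Fixing the other variables in $F$ according to $x$ gives a function in $P_v$ that is minimized at $a$. This function has a second minimizer, which can replace $a$ in $x$. So deletion preserves the minimum.

When splitting applies, the right-hand side of~\eqref{eq:telescope} is zero for every term. Hence $F(x)=F(x_A,y_B)+F(y_A,x_B)-F(y)$ for all $x\in\Omega$, and the two parts can be minimized separately.

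To test $a\in L_v$, maximize $\eta\le1$ subject to $u\in P_v$ and $u(b)-u(a)\ge\eta$ for all $b\in L_v\setminus\{a\}$. This is a linear program of polynomial size in $\eta$ and the convex coefficients, and deletion applies exactly when its optimum is not positive. Testing for a split is a connectivity computation. Every application shortens a list or refines the partition of $V$, so there are at most $(|D|+1)|V|$ applications. Tables and scopes only shrink.
\end{proof}

In an irreducible instance, every list has at least two elements, because a variable without arcs could be split off.

\begin{lemma}
\label{lem:components}
The link graph of an irreducible instance has the following properties.
\begin{enumerate}
\item[(1)] For distinct $a,b,c\in L_v$, the component of $(v,a,c)$ contains $(v,a,b)$ or $(v,b,c)$.
\item[(2)] If $K$ is any component, then every arc lies in $K$ or in the component $\bar K=\{\bar p:p\in K\}$.
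\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose first that $(v,a,c)$ has no link. By~\eqref{eq:telescope} with $A=\{v\}$, for each term $f$ the difference $f(a,\cdot)-f(c,\cdot)$ does not depend on the other variables. Then $u(a)-u(c)$ is the same for all $u\in P_v$, so one of $a,c$ could be deleted, a contradiction. Hence there are an arc $(w,s,t)$ and a $(v,w)$-slice $h$ with
\[
0>\Delta_h(a,c;s,t)=\Delta_h(a,b;s,t)+\Delta_h(b,c;s,t).
\]
One of the two summands is negative, so $(w,s,t)$ is also linked to $(v,a,b)$ or to $(v,b,c)$.

(2) Color a pair $\{a,b\}$ at $v$ red if $(v,a,b)\in K\cup\bar K$, and blue otherwise. This does not depend on the order of $a$ and $b$. By (1), each side of a triangle in $L_v$ has the color of another side, so all three sides have the same color. Thus all pairs at $v$ have the same color, which we give to $v$. Some variable is red, and no link joins an arc at a red variable to an arc at a blue one. As splitting does not apply, all variables are red.
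\end{proof}

\subsubsection*{Solving Instances with a Disconnected Link Graph.}

\begin{lemma}
\label{lem:easy}
An irreducible instance whose link graph is disconnected can be solved in polynomial time.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:components}(2), there are exactly two components, $K$ and $\bar K$. Write $a<_vb$ if $(v,a,b)\in K$. For distinct $a,b\in L_v$, exactly one of $a<_vb$ and $b<_va$ holds. By Lemma~\ref{lem:components}(1), $a<_vb$ and $b<_vc$ imply $a<_vc$. So $<_v$ is a linear order on $L_v$.

If $a\le_vb$ and $c\le_wd$, then $\Delta_h(a,b;c,d)\le0$ for every $(v,w)$-slice $h$. Otherwise $(v,a,b)\in K$ would be linked to $(w,d,c)\in\bar K$. Given $s,t\in\Omega$, apply~\eqref{eq:telescope} with $x=s\wedge t$, $y=s\vee t$, and $A=\{v:s_v\le_vt_v\}$. Then $(x_A,y_B)=s$ and $(y_A,x_B)=t$, and every summand on the right is nonpositive. So every term is submodular, and Theorem~\ref{thm:sfm} applies to their sum.
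\end{proof}

\subsubsection*{Expressing Cost Functions for a Connected Link Graph.}

The next two lemmas serve only to bound the lists. The algorithm never builds their gadgets.

\begin{lemma}
\label{lem:pairs}
In an irreducible instance whose link graph is connected, every function $S\times T\to\Q$ is expressible whenever $S$ and $T$ are sublists of size two.
\end{lemma}
\begin{proof}
For an arc $(v,a,b)$, identify $a$ with $0$ and $b$ with $1$. As deletion does not apply, one function in $P_v$ strictly prefers $a$ to $b$ and another strictly prefers $b$ to $a$. By scaling and shifting them, all unary functions on $\{a,b\}$ are expressible. Every function $h(x,y)$ on $\{0,1\}^2$ equals $\Delta_h(0,1;0,1)\cdot xy$ plus unary functions. So it suffices to express $xy$ and $-xy$ for any two arcs $p,q$.

Call $(p,q)$ \emph{good} if $-xy$ is expressible under the identifications given by $p$ and $q$. Linked arcs form a good pair: take the slice that links them, cancel its unary parts, and scale. If $(p,p')$ and $(p',q)$ are good, then so is $(p,q)$, because
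\[
-xy=\min_{z\in\{0,1\}}(z-xz-zy).
\]
The link graph is connected and has at least two vertices, so any two arcs, equal or not, are joined by a walk of positive length. Hence all pairs are good. The pair $(p,q)$ gives $-xy$. The pair $(p,\bar q)$ gives $-x(1-y)=xy-x$, and therefore $xy$.
\end{proof}

\begin{lemma}
\label{lem:all}
In an irreducible instance whose link graph is connected, every function $S\times T\to\Q$ is expressible for all sublists $S$ and $T$. In particular, every list has size at most $c_\Gamma$.
\end{lemma}
\begin{proof}
The last sentence follows by expressing $[x=y]$ on $L_v\times L_v$. We prove the first by induction on $2^{|S|}+2^{|T|}$. By symmetry, let $k=|S|\ge|T|$. If $k\le2$, enlarge $S$ and $T$ to sublists of size two and use Lemma~\ref{lem:pairs}.

Now let $k\ge3$ and $S\subseteq L_v$. For every $Z\subseteq S$ of size $k-1$, the induction hypothesis provides all functions on $Z\times T$, and hence all unary functions on $Z$. It also provides all functions on $Z\times Y$ for every sublist $Y$ with $|Y|\le k-1$. For each $z\in S$, choose $u_z\in P_v$ whose unique minimizer is $z$, and put
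\[
M(x,z)=u_z(x)-u_z(z)\qquad(x,z\in S).
\]
Then $M(x,x)=0$, and $M(x,z)>0$ for $x\ne z$. Below, $N$ denotes a sufficiently large integer.

\medskip\noindent
\emph{Step 1: For every $a\in S$, the function $M$ is expressible on $S\times Z$, where $Z=S\setminus\{a\}$.}
Write each term as $f(x,y)$ with $x\in L_v$ and $y\in\Omega'=\prod_{w\ne v}L_w$. Let $\sigma\colon Z\to\Omega'$ be any map. The sublists $Y_w=\{\sigma(z)_w:z\in Z\}$ have size at most $k-1$, so $[y_w\ne\sigma(z)_w]$ is an expressible function of $(z,y_w)\in Z\times Y_w$. Therefore
\[
f(x,\sigma(z))=\min_{y\in\prod_{w\ne v}Y_w}\Bigl(f(x,y)+N\sum_{w\ne v}[y_w\ne\sigma(z)_w]\Bigr)
\]
is expressible on $S\times Z$. By the definition of $P_v$, there are probability distributions $\mu_{f,z}$ on $\Omega'$ with $u_z(x)=\sum_f\sum_y\mu_{f,z}(y)f(x,y)$. Drawing the values of $\sigma$ independently from these distributions gives
\[
u_z(x)=\sum_f\ \sum_{\sigma\colon Z\to\Omega'}\Bigl(\prod_{z'\in Z}\mu_{f,z'}(\sigma(z'))\Bigr)f(x,\sigma(z))\qquad(x\in S,\ z\in Z).
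\]
The coefficients are nonnegative and do not depend on $(x,z)$, so $u_z(x)$ is an expressible function of $(x,z)$. Adding the unary function $z\mapsto-u_z(z)$ on $Z$ gives $M$.

\medskip\noindent
\emph{Step 2: All unary functions on $S$ are expressible.}
For each $a\in S$, Step 1 shows that $\min_{z\in S\setminus\{a\}}M(x,z)$ is expressible on $S$. This function is a positive multiple of $[x=a]$. Up to a constant, every function on $S$ is a nonnegative combination of these indicators.

\medskip\noindent
\emph{Step 3: For every $a\in S$ there is $b\in S\setminus\{a\}$ such that every $\psi\colon S\times T\to\Q$ with $\psi(a,\cdot)=\psi(b,\cdot)$ is expressible.}
Let $Z=S\setminus\{a\}$, and let $b$ minimize $M(a,\cdot)$ on $Z$. Let $\rho\colon S\to Z$ send $a$ to $b$ and fix all other elements. For small enough $\delta>0$, the expressible function $M'(x,z)=M(x,z)+\delta[z\ne b]$ on $S\times Z$ has, for each $x$, the unique minimizer $z=\rho(x)$. By Step 2,
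\[
g(x,z)=M'(x,z)-M'(x,\rho(x))
\]
is expressible too. It is zero if $z=\rho(x)$ and positive otherwise. The restriction of $\psi$ to $Z\times T$ is expressible by induction, and hence so is
\[
\min_{z\in Z}\bigl(Ng(x,z)+\psi(z,y)\bigr)=\psi(\rho(x),y)=\psi(x,y).
\]

\medskip\noindent
\emph{Step 4: Every $\psi\colon S\times T\to\Q$ is expressible.}
Apply Step 3 to any $a\in S$ to get $b$. Since $k\ge3$, there is $a'\in S\setminus\{a,b\}$. Apply Step 3 to $a'$ to get $b'$, and put
\[
\psi_1(x,y)=[x=a']\cdot\bigl(\psi(a',y)-\psi(b',y)\bigr),\qquad\psi_2=\psi-\psi_1.
\]
Rows $a$ and $b$ of $\psi_1$ are both zero. Rows $a'$ and $b'$ of $\psi_2$ both equal $\psi(b',\cdot)$. So $\psi_1$ and $\psi_2$ are expressible, and so is their sum $\psi$.
\end{proof}

\subsection{The Lower Bound}

\begin{lemma}
\label{lem:lower}
Let $q=c_\Gamma\ge2$. There is a polynomial-time reduction from $\Pi_q$ to \vcsp{} that turns a given tree or path decomposition of width $k$ into one of the same kind and of width $k+\Oh(1)$.
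\end{lemma}
\begin{proof}
Let $[x=y]$ be expressible on $S\times S$, where $|S|=q$. If $q\ge3$, summing this function over the edges of a graph counts the monochromatic edges of a coloring by $S$.

If $q=2$, identify $S$ with $\{0,1\}$. Fixing an argument gives $[x=0]$ and $[x=1]$, and hence all unary functions. Also $[x\ne y]=\min_{z\in S}([x=z]+[z=y])$ is expressible. The coefficients of $xy$ in $[x=y]$ and $[x\ne y]$ are $2$ and $-2$, so all functions on $\{0,1\}^2$ are expressible. In particular, the indicator that a clause with at most two literals is violated is expressible.

In both cases, take one variable for each vertex or Boolean variable of the input, with the hard list on $S$. For each edge or clause, add a copy of a fixed gadget for its indicator, with fresh auxiliary variables. The optimum is the least number of violated edges or clauses plus a known constant, which determines the target. For each gadget, choose an original bag containing its inputs, duplicate that bag, and add the $\Oh(1)$ auxiliary variables to the duplicate. In a tree decomposition, attach the duplicate to the chosen bag as a leaf. In a path decomposition, insert it directly after the chosen bag.
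\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1), turn $I$ into a list instance and apply Lemma~\ref{lem:preprocess}. Solve the pieces with one variable directly, and the irreducible pieces with a disconnected link graph by Lemma~\ref{lem:easy}. In every other piece, all lists have size at most $c_\Gamma$ by Lemma~\ref{lem:all}. Intersecting the bags of $\TT$ with the variables of such a piece gives a tree decomposition of width at most $\tw$. So Lemma~\ref{lem:dp} solves the piece in time $(c_\Gamma)^{\tw}\cdot(|I|+|\TT|)^{\Oh(1)}$. There are at most $|V|$ pieces, and their minimizers together form an optimal assignment for $I$.

For (2), we may assume $\eps<1$. By Lemma~\ref{lem:lower}, an algorithm for \vcsp{} with base $c_\Gamma-\eps$ would give one for $\Pi_{c_\Gamma}$ with the same base, on the same kind of decomposition. This contradicts Theorem~\ref{thm:known}.
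\end{proof}

\section{AI Usage}

This article, including its proofs, was written by an AI system working from~\cite{GMO26}. It has not been refereed.

\end{document}
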